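\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\SX}{\mathbb X}
\newcommand{\SK}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\G}{\mathscr G}
\newcommand{\be}{\mathbf e}
\newcommand{\Au}{\texttt{A2}}
\newcommand{\At}{\texttt{A3}}
\newcommand{\D}{\texttt{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Lebesgue-type inequalities for the WCGA]{A short proof of Lebesgue-type inequalities for the Weak Chebyshev Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lebesgue-type inequality of Dilworth, Garrig\'os, Hern\'andez, Kutzarova and Temlyakov for the Weak Chebyshev Greedy Algorithm (WCGA). The proof does not use the unconditionality hypothesis, and it removes the logarithmic factor from the number of iterations. In particular, $O(N)$ iterations suffice for the trigonometric system in $L^p$, $2\le p<\infty$. We also show that a restriction on the exponents, left implicit in the original theorem, cannot be dropped.
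\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of steps that a greedy algorithm needs in order to compete with best $N$-term approximation. Let $\SX$ be a Banach space over $\SK=\mathbb R$ or $\mathbb C$, and let $\cD=\{\varphi_i\}_{i\in\mathcal I}$ be a \emph{dictionary}, meaning a family of norm-one vectors that spans a dense subspace. We write $\Sigma_N$ for the set of linear combinations of at most $N$ elements of $\cD$, and
\[
\sigma_N(f):=\inf_{\Phi\in\Sigma_N}\|f-\Phi\|,\qquad f\in\SX.
\]
Square brackets denote linear spans. For each $g\neq0$ we fix a norming functional $F_g\in\SX^*$, so that $\|F_g\|=1$ and $F_g(g)=\|g\|$. The following algorithm, which depends on a parameter $\tau\in(0,1]$, is due to Temlyakov \cite{Tem01}.

\smallskip\noindent{\bf Weak Chebyshev Greedy Algorithm (WCGA).}
Start from $\G_0f=0$ and $f_0=f$. As long as $f_n\ne0$, select an index $i_{n+1}$ with
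\[
|F_{f_n}(\varphi_{i_{n+1}})|\geq\tau\sup_{\varphi\in\cD}|F_{f_n}(\varphi)|,
\]
take as $\G_{n+1}f$ a best approximation to $f$ from $[\varphi_{i_1},\dots,\varphi_{i_{n+1}}]$, and put $f_{n+1}=f-\G_{n+1}f$. If $f_n=0$, put $\G_kf=f$ for all $k>n$.

\smallskip
A \emph{Lebesgue-type inequality} is an estimate
\begin{equation}\label{leb}
\|f-\G_{\phi(N)}f\|\le C\,\sigma_N(f),\qquad f\in\SX,
\end{equation}
valid for all admissible choices in the algorithm. The known bounds for $\phi(N)$ involve three properties. The first two come from \cite{LT14,Tem14}, and the third from \cite{DGHKT}.

\subsection*{Property A2}
The set $\Sigma_N$ has property $\Au(U)$, where $U\ge1$, if
\[
\Big\|\sum_{i\in A}a_i\varphi_i\Big\|\le U\,\Big\|\sum_{i\in B}a_i\varphi_i\Big\|
\]
whenever $A\subset B$ are finite sets, $|A|\le N$ and $a_i\in\SK$.

\subsection*{Property A3}
The set $\Sigma_N$ has property $\At(r,V)$, where $0<r\le1$ and $V>0$, if for the same sets and scalars
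\begin{equation}\label{A3}
\sum_{i\in A}|a_i|\le V\,|A|^r\,\Big\|\sum_{i\in B}a_i\varphi_i\Big\|.
\end{equation}

\subsection*{Property D}
The pair $(\SX,\cD)$ has property $\D(s,c_1)$, where $s>1$ and $c_1>0$, if
\begin{equation}\label{D}
\dist(g,[\varphi])\le\|g\|\,\big(1-c_1|F_g(\varphi)|^s\big),\qquad g\ne0,\quad\varphi\in\cD.
\end{equation}

Testing these inequalities on a single element of $\cD$ shows that $V\ge1$ and $c_1\le1$. The main theorem of \cite{DGHKT}, which is the subject of Section 3 of that paper, is the following.

\begin{theorem}[\cite{DGHKT}]\label{th_old}
Suppose that $(\SX,\cD)$ has property $\D(s,c_1)$, that $\Sigma_N$ has properties $\At(r,V)$ and $\Au(U)$, and that $rs\ge1$. Then \eqref{leb} holds with an absolute constant $C$ and
\begin{equation}\label{phi_old}
\phi(N)=\big\lfloor C'(s)\,c_1^{-1}\tau^{-s}\,\log(U+1)\,V^sN^{rs}\big\rfloor.
\end{equation}
\end{theorem}

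\begin{remark}
The condition $rs\ge1$ is not written in \cite{DGHKT}. It is a standing assumption in \cite{Tem14}, to which the proof in \cite{DGHKT} refers, and it holds in the applications made there. Without it the statement is false; see Theorem \ref{th_ex} below.
\end{remark}

The method behind Theorem \ref{th_old} goes back to Zhang \cite{Zhang}, who treated Orthogonal Matching Pursuit under the restricted isometry property. It was simplified in that setting by Cohen, Dahmen and DeVore \cite{CDD}, and carried to Banach spaces by Livshitz and Temlyakov \cite{LT14} and by Temlyakov \cite{Tem14}. A complete account, in greater generality, is given by Garrig\'os \cite{Gar}. One first proves exponential decay of the error, up to the tail of a sparse approximant. One then chooses extremal subsets of dyadic sizes in its support, finds a scale at which the tails drop by a large factor, and iterates the decay estimate through the preceding scales. Property $\Au$ shows that either the error is already small or many correct indices have been selected, and the whole construction is repeated on the remaining ones.

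We replace all of this by one telescoping sum and one partition of the set of iterations. The result is also stronger.

\begin{theorem}\label{th_main}
Let $N\geq1$ and $\tau\in(0,1]$. Suppose that
\begin{enumerate}
\item[(i)] $(\SX,\cD)$ has property $\D(s,c_1)$;
\item[(ii)] $\Sigma_N$ has property $\At(r,V)$.
\end{enumerate}
Then $\|f-\G_mf\|\le2\,\sigma_N(f)$ for all $f\in\SX$ and all $m\ge\phi(N)$, where
\begin{equation}\label{phi_new}
\phi(N)=\big\lfloor N+c_1^{-1}(12V/\tau)^s\,N^{\max\{1,rs\}}\big\rfloor.
\end{equation}
\end{theorem}

In \eqref{phi_new} the second summand is at least $N$, and $3\log(U+1)\geq3\log2>2$. Hence Theorem \ref{th_main} contains Theorem \ref{th_old}, with $C=2$ and $C'(s)=3\cdot12^s$.

The proof, given in \S\ref{S_proof}, follows the $\ell^1$-norm $S_n$ of those coefficients of a sparse approximant whose indices have not been selected after $n$ steps. Its first half is the classical argument for the rate of convergence on the convex hull of a dictionary \cite{DT96,Tem01}. The quantity $S_n$ already appears in \cite{Tem14}, and charging iterations to correctly selected indices is part of Zhang's method. The difference is that those proofs eliminate $S_n$ at once, by means of $\At$ or an analogous hypothesis. We keep it, group the iterations according to its size, and apply $\At$ once in each group, to a set determined by the order in which the algorithm selects indices.

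As an application we obtain the following.

\begin{theorem}\label{th_trig}
Let $2\le p<\infty$, and let $\cD$ be the real or complex trigonometric system, normalized in $L^p([0,1]^d)$. There is a constant $c=c(p,d,\tau)\in\mathbb N$ such that
\[
\|f-\G_{cN}f\|_p\le2\,\sigma_N(f),\qquad N\ge1,\quad f\in L^p.
\]
\end{theorem}

The bound in \cite{Tem14} is $O(N\log(N+1))$ iterations. As explained there, whether the logarithm can be removed is Open Problem 7.1 of \cite{Tem03}, and we have not found a solution in the literature. Theorem \ref{th_trig} also answers the question in \cite{DGHKT} of whether some dictionary in $L^p$, $p>2$, admits $\phi(N)=O(N)$.

Our last result concerns the range $rs<1$. It is independent of the proof of Theorem \ref{th_main}.

\begin{theorem}\label{th_ex}
For each $N\ge1$ there is a uniformly smooth renorming $\SX$ of real $\ell^2$, with a normalized basis $\cD$, such that
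\begin{enumerate}
\item[(i)] $(\SX,\cD)$ has property $\D(2,1/12)$;
\item[(ii)] $\Sigma_N$ has properties $\Au(4\sqrt N)$ and $\At(r,4\sqrt N)$, for all $r\in(0,1]$;
\item[(iii)] for some $f\in\Sigma_N$, and some run of the WCGA with $\tau=1/\sqrt2$, one has $f_m\ne0$ for all $m<N(N+1)$.
\end{enumerate}
\end{theorem}

For these spaces and any fixed $r<1/2$, formula \eqref{phi_old} would give exact recovery after $O(N^{1+2r}\log N)=o(N^2)$ steps, contrary to (iii). Formula \eqref{phi_new} gives $O(N^2)$, which is the correct order.

\section{Preliminaries}

\subsection{Norming functionals of the remainders}

Let $\Gamma_n=\{i_1,\dots,i_n\}$, with $\Gamma_0=\emptyset$. Since $\G_{n+1}f$ is a best approximation,
\begin{equation}\label{step}
\|f_{n+1}\|\le\dist(f_n,[\varphi_{i_{n+1}}])\le\|f_n\|.
\end{equation}
The following orthogonality relation is usually derived from smoothness of the norm. It is also immediate from property $\D$.

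\begin{lemma}\label{L_orth}
If $\D(s,c_1)$ holds and $f_n\ne0$, then $F_{f_n}(\varphi_i)=0$ for all $i\in\Gamma_n$. In particular, $F_{f_n}(f)=\|f_n\|$.
\end{lemma}

\begin{proof}
For $i\in\Gamma_n$, the minimality of $\|f_n\|$ gives $\dist(f_n,[\varphi_i])=\|f_n\|$. Now apply \eqref{D} with $g=f_n$.
\end{proof}

\subsection{Property $\D$ in uniformly smooth spaces}

The next lemma is from \cite[\S2.1]{DGHKT}, and is needed only for Theorem \ref{th_trig}. Let
\[
\rho(t)=\sup_{\|g\|=\|h\|=1}\tfrac12\big(\|g+th\|+\|g-th\|\big)-1
\]
be the modulus of smoothness of $\SX$, and let $q'=q/(q-1)$.

\begin{lemma}\label{L_smooth}
If $\rho(t)\le\gamma t^q$ for all $t>0$, where $q>1$, then every dictionary has property $\D(q',c_1)$ with $c_1=\frac12(4\gamma)^{1-q'}$.
\end{lemma}

\begin{proof}
Let $\|g\|=1$ and $a=|F_g(\varphi)|$. Choose a unimodular multiple $h$ of $\varphi$ with $F_g(h)=a$. For $t\ge0$ we have $\|g+th\|\ge1+ta$, and so $\|g-th\|\le1-ta+2\gamma t^q$. Take $t=(a/(4\gamma))^{q'-1}$.
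\end{proof}

\section{Proof of Theorem \ref{th_main}}\label{S_proof}

Suppose that $\|f_m\|>2\sigma_N(f)$. We must show that $m<\phi(N)$. Choose $\Phi=\sum_{i\in T}a_i\varphi_i$ with $|T|\le N$ and $\|f-\Phi\|\le\frac12\|f_m\|$. By \eqref{step},
\begin{equation}\label{half}
\|f-\Phi\|\le\tfrac12\|f_n\|,\qquad0\le n\le m.
\end{equation}
For these $n$ define
\[
T_n=T\setminus\Gamma_n\qquad\text{and}\qquad S_n=\sum_{i\in T_n}|a_i|.
\]
Both $T_n$ and $S_n$ are non-increasing in $n$.

\subsection{The decay inequality}

Let $c=c_1(\tau/2)^s$.

\begin{lemma}\label{L_decay}
We have $S_m>0$, and
\begin{equation}\label{decay}
c\,(n-k)\,\|f_n\|^s\le S_k^s,\qquad0\le k\le n\le m.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L_orth} and \eqref{half}, for $n\le m$,
\[
\|f_n\|=F_{f_n}(f-\Phi)+\sum_{i\in T_n}a_iF_{f_n}(\varphi_i)
\le\tfrac12\|f_n\|+S_n\sup_{\varphi\in\cD}|F_{f_n}(\varphi)|.
\]
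Thus $S_n>0$, and for $n<m$ the selection rule gives
\[
|F_{f_n}(\varphi_{i_{n+1}})|\ge\frac{\tau\|f_n\|}{2S_n}.
\]
By \eqref{step} and \eqref{D}, it follows that $0<\|f_{n+1}\|\le(1-u)\|f_n\|$, where $u=c\|f_n\|^s/S_n^s$. Since $(1-u)^{-s}\ge1+u$,
\[
\|f_{n+1}\|^{-s}\ge\|f_n\|^{-s}+c\,S_n^{-s}.
\]
Summing these inequalities, we get
\[
\|f_n\|^{-s}\ge c\sum_{l=k}^{n-1}S_l^{-s}\ge c\,(n-k)\,S_k^{-s}.\qedhere
\]
\end{proof}

\subsection{Counting the iterations}

We go backwards from $m$, stopping each time that $S_n$ has more than doubled. Put $n_1=m$. Given $n_j$, let $n_{j+1}$ be the largest $n\in[0,n_j)$ with $S_n>2S_{n_j}$. If there is no such $n$, put $L=j$ and $n_{L+1}=-1$, and stop. In either case,
\begin{equation}\label{block}
S_{n_{j+1}+1}\le2S_{n_j},\qquad1\le j\le L.
\end{equation}
The sets
\[
A_1=T_{n_1},\qquad A_j=T_{n_j}\setminus T_{n_{j-1}}\quad(2\le j\le L)
\]
are pairwise disjoint subsets of $T$, and by construction
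\[
\sum_{i\in A_j}|a_i|\ge\tfrac12S_{n_j}>0.
\]
In particular $L\le\sum_j|A_j|\le N$.

No index of $A_j$ belongs to $\Gamma_{n_j}$, so the coefficients of $\Phi-\G_{n_j}f$ on $A_j$ are the $a_i$. Therefore \eqref{A3}, with $B=T\cup\Gamma_{n_j}$, and \eqref{half} give
\begin{equation}\label{mass}
S_{n_j}\le2V|A_j|^r\,\|\Phi-\G_{n_j}f\|\le3V|A_j|^r\,\|f_{n_j}\|.
\end{equation}
Apply \eqref{decay} with $n=n_j$ and $k=n_{j+1}+1$. By \eqref{block} and \eqref{mass},
\[
c\,(n_j-n_{j+1}-1)\,\|f_{n_j}\|^s\le(2S_{n_j})^s\le(6V)^s|A_j|^{rs}\,\|f_{n_j}\|^s.
\]
Cancelling $\|f_{n_j}\|^s$ and summing over $j$, we conclude that
\[
m+1\le L+\frac{(6V)^s}{c}\sum_{j=1}^L|A_j|^{rs}\le N+c_1^{-1}(12V/\tau)^s\,N^{\max\{1,rs\}}.
\]
Hence $m<\phi(N)$. \qed

\begin{remark}
The constant $2$ in Theorem \ref{th_main} can be replaced by any $\lambda>1$. Using $1/\lambda$ in place of $1/2$ in \eqref{half} only changes the number $12$ in \eqref{phi_new} into $4(\lambda+1)/(\lambda-1)$. Also, for the conclusion at $m=\phi(N)$, inequality \eqref{A3} is needed only when $|B|\le N+\phi(N)$. So the theorem applies to redundant dictionaries having property $\At$ with finite depth, as in \cite{Tem14,Gar}.
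\end{remark}

\section{The WCGA for the trigonometric system in $L^p$}

We prove Theorem \ref{th_trig} for a larger class of systems. Let $2\le p<\infty$, and let $\{\psi_k\}$ be an orthonormal system on a probability space, with dense span in $L^p$ and $M:=\sup_k\|\psi_k\|_p<\infty$. Let $\cD$ consist of the functions $\varphi_k=\psi_k/\|\psi_k\|_p$.

\begin{proof}[Proof of Theorem \ref{th_trig}]
It is classical that $L^p$ satisfies $\rho(t)\le\gamma_pt^2$; see \cite[p.~63]{LTz}, and \cite[\S7]{DGHKT} for complex scalars. By Lemma \ref{L_smooth}, property $\D(2,c_1)$ holds with $c_1=1/(8\gamma_p)$. Next, as in \cite[Example 1]{Tem14}, if $g=\sum_{k\in B}a_k\varphi_k$ and $A\subset B$, then
\[
\sum_{k\in A}|a_k|\le|A|^{1/2}\Big(\sum_{k\in B}|a_k|^2\Big)^{1/2}\le M|A|^{1/2}\|g\|_2\le M|A|^{1/2}\|g\|_p.
\]
So every $\Sigma_N$ has property $\At(1/2,M)$. Theorem \ref{th_main} now applies with $rs=1$, and gives
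\[
\phi(N)\le\big(1+8\gamma_p(12M/\tau)^2\big)\,N.\qedhere
\]
\end{proof}

\section{The WCGA when $rs<1$}

This section contains the proof of Theorem \ref{th_ex}. We fix $N$, and define the space through its dual norm.

\subsection{The space}

Let $\Lambda=\{1,2,\dots\}\times\{0,1,\dots,N\}$. We regard $y\in\ell^2(\Lambda)$ as a real array with rows $(y_{j,i})_{i=0}^N$, and put
\[
\bar y_j=\frac1N\sum_{i=1}^Ny_{j,i},\qquad d_j(y)=\bar y_j-y_{j,0}.
\]
Define
\begin{align*}
Q(y)&=\sum_{j\ge1}\Big(y_{j,0}^2+d_j(y)^2+\sum_{i=1}^N(y_{j,i}-\bar y_j)^2\Big),\\
\|y\|_*^2&=Q(y)+(N-1)\sup_{j\geq1}d_j(y)^2.
\end{align*}
By the Cauchy--Schwarz inequality, the $j$th summand of $Q(y)$ lies between $\frac13\max_iy_{j,i}^2$ and $3\sum_iy_{j,i}^2$. Hence $Q^{1/2}$ and $\|\cdot\|_*$ are equivalent norms on $\ell^2(\Lambda)$, and
\begin{equation}\label{Qbounds}
\tfrac13\|y\|_\infty^2\le Q(y)\le3\|y\|_2^2.
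\end{equation}
Let $\SX$ be $\ell^2(\Lambda)$ with the norm $\|x\|=\sup\{\langle x,y\rangle:\|y\|_*\le1\}$. Its dual norm is $\|\cdot\|_*$.

The identity $\sum_{i=1}^N(y_{j,i}-\bar y_j)^2+Nd_j(y)^2=\sum_{i=1}^N(y_{j,i}-y_{j,0})^2$ shows that, for every $j$,
\begin{equation}\label{row}
\|y\|_*^2\ge\sum_{l\ge1}y_{l,0}^2+\sum_{i=1}^N(y_{j,i}-y_{j,0})^2,
\end{equation}
with equality if every row other than the $j$th is constant. It follows that the canonical vectors satisfy $\|\be_{j,0}\|=1$ and $\|\be_{j,i}\|=\sqrt2$ for $i\ge1$. Indeed, the upper bounds follow from \eqref{row}. For the lower bounds, test on the array whose $j$th row consists of ones and whose other rows vanish, in the second case changing the entry $(j,i)$ to $2$. We take $\cD$ to consist of the vectors $\varphi_\lambda=\be_\lambda/\|\be_\lambda\|$, $\lambda\in\Lambda$.

\subsection{Properties $\D$, $\Au$ and $\At$}

The parallelogram law for $Q$, and the convexity of $\sup_jd_j(y)^2$, give
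\begin{equation}\label{convex}
\Big\|\frac{y+z}2\Big\|_*^2\le1-\frac{Q(y-z)}4,\qquad\|y\|_*\le1,\quad\|z\|_*\le1.
\end{equation}
Thus $\SX^*$ is uniformly convex of power type $2$. By duality \cite[\S1.e]{LTz}, $\SX$ is uniformly smooth of power type $2$, with a constant depending on $N$. In particular, norming functionals are unique.

Let $\|g\|=1$, $y=F_g$ and $\varphi\in\cD$. By the Hahn--Banach theorem there is $z$ with $\|z\|_*\le1$, $\langle\varphi,z\rangle=0$ and $\langle g,z\rangle=\dist(g,[\varphi])$. By \eqref{Qbounds},
\[
F_g(\varphi)^2=\langle\varphi,y-z\rangle^2\le3\,Q(y-z).
\]
Then \eqref{convex} gives
\[
\frac{1+\dist(g,[\varphi])}2=\Big\langle g,\frac{y+z}2\Big\rangle\le\Big(1-\frac{F_g(\varphi)^2}{12}\Big)^{1/2}\le1-\frac{F_g(\varphi)^2}{24}.
\]
This proves (i).

Now let $x=\sum_{\lambda\in B}a_\lambda\varphi_\lambda$ and $A\subset B$, with $|A|\le N$. Put $y_\lambda=\|\be_\lambda\|\sgn a_\lambda$ for $\lambda\in A$, and $y_\lambda=0$ otherwise. Then $Q(y)\le6N$ by \eqref{Qbounds}, and $d_j(y)^2\le(1+\sqrt2)^2<6$ for all $j$. So $\|y\|_*^2\le12N$, and
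\[
\Big\|\sum_{\lambda\in A}a_\lambda\varphi_\lambda\Big\|\le\sum_{\lambda\in A}|a_\lambda|=\langle x,y\rangle\le4\sqrt N\,\|x\|.
\]
This proves (ii).

\subsection{A lower bound for the number of iterations}

Let $\delta=1/(N+1)$ and $f=\sum_{j=1}^N\delta^j\be_{j,0}\in\Sigma_N$. We claim that the WCGA with $\tau=1/\sqrt2$ may select the indices in the order
\[
(1,1),\dots,(1,N),(1,0),\quad(2,1),\dots,(2,N),(2,0),\quad\dots,\quad(N,0).
\]
Since $(N,0)$ is then selected only at step $N(N+1)$, this will prove (iii).

Suppose that the first $m=(j-1)(N+1)+n$ indices of this list have been selected, where $1\le j\le N$ and $0\le n\le N$. Thus $\Gamma_m$ consists of the first $j-1$ rows together with the indices $(j,i)$, $1\le i\le n$, and $f_m\ne0$. Define $w\in\ell^2(\Lambda)$ and $R>0$ by
\[
w_{l,i}=\begin{cases}
\delta^j/(n+1)&\text{if $l=j$ and $(j,i)\notin\Gamma_m$},\\
\delta^l&\text{if $j<l\le N$},\\
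0&\text{otherwise},
\end{cases}
\]
and
\[
R^2=\frac{\delta^{2j}}{n+1}+\sum_{j<l\le N}\delta^{2l}.
\]
The array $w$ vanishes on $\Gamma_m$, so $\langle f_m,w\rangle=\langle f,w\rangle=R^2$. Also $\|w\|_*=R$, by the case of equality in \eqref{row}.

On the other hand, $y=F_{f_m}$ vanishes on $\Gamma_m$ by Lemma \ref{L_orth}. So \eqref{row} gives $(n+1)y_{j,0}^2+\sum_{l>j}y_{l,0}^2\le1$, and by the Cauchy--Schwarz inequality
\[
\|f_m\|=\langle f,y\rangle=\sum_{l=j}^N\delta^ly_{l,0}\le R.
\]
Therefore $w/R$ is a norming functional of $f_m$, and by uniqueness $F_{f_m}=w/R$.

Since $\delta\le1/(n+1)$, no entry of $w$ exceeds $w_{j,0}$. Hence $\sup_{\varphi\in\cD}|F_{f_m}(\varphi)|$ is attained at $\varphi_{j,0}$, which may be selected when $n=N$. When $n<N$ we have
\[
F_{f_m}(\varphi_{j,n+1})=\frac1{\sqrt2}\,F_{f_m}(\varphi_{j,0}),
\]
so $\varphi_{j,n+1}$ may be selected. This proves the claim, and Theorem \ref{th_ex}. \qed

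\begin{thebibliography}{99}

\bibitem{CDD}
A. Cohen, W. Dahmen and R. DeVore,
\emph{Orthogonal matching pursuit under the restricted isometry property},
Constr. Approx. \textbf{45} (2017), 113--127.

\bibitem{DT96}
R. A. DeVore and V. N. Temlyakov,
\emph{Some remarks on greedy algorithms},
Adv. Comput. Math. \textbf{5} (1996), 173--187.

\bibitem{DGHKT}
S. Dilworth, G. Garrig\'os, E. Hern\'andez, D. Kutzarova and V. Temlyakov,
\emph{Lebesgue-type inequalities in greedy approximation},
J. Funct. Anal. \textbf{280} (2021), 108885; arXiv:1909.13536.

\bibitem{Gar}
G. Garrig\'os,
\emph{The WCGA in $L^p(\log L)^\alpha$ spaces},
arXiv:2209.05404.

\bibitem{LTz}
J. Lindenstrauss and L. Tzafriri,
\emph{Classical Banach Spaces II},
Springer, 1979.

\bibitem{LT14}
E. D. Livshitz and V. N. Temlyakov,
\emph{Sparse approximation and recovery by greedy algorithms},
IEEE Trans. Inform. Theory \textbf{60} (2014), 3989--4000.

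\bibitem{Tem01}
V. N. Temlyakov,
\emph{Greedy algorithms in Banach spaces},
Adv. Comput. Math. \textbf{14} (2001), 277--292.

\bibitem{Tem03}
V. N. Temlyakov,
\emph{Nonlinear methods of approximation},
Found. Comput. Math. \textbf{3} (2003), 33--107.

\bibitem{Tem14}
V. N. Temlyakov,
\emph{Sparse approximation and recovery by greedy algorithms in Banach spaces},
Forum Math. Sigma \textbf{2} (2014), e12; arXiv:1303.6811.

\bibitem{Zhang}
T. Zhang,
\emph{Sparse recovery with orthogonal matching pursuit under RIP},
IEEE Trans. Inform. Theory \textbf{57} (2011), 6215--6221.

\end{thebibliography}

\end{document}
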